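\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\parskip=\medskipamount

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\St}{\mathrm{St}}
\newcommand{\h}{\hookrightarrow}
\newcommand{\seg}[2]{\langle #1,#2\rangle}

\title[On unitarizability and generalized Steinberg representations]
{On unitarizability and generalized Steinberg representations of classical $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{classical $p$-adic groups, unitarizability, generalized Steinberg representations, Jacquet modules}
\subjclass[2020]{Primary: 22E50}

\begin{document}

\begin{abstract}
A theorem of M. Tadi\'c says that if a Jantzen component of an irreducible unitarizable representation of a classical $p$-adic group has the infinitesimal character of a generalized Steinberg representation, then it is that representation or its Aubert--Schneider--Stuhler dual. We give a short proof, based on Frobenius reciprocity and the Geometric lemma.
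\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The unitary duals of the general linear groups over a local non-archimedean field $F$ have been known for forty years (\cite{T-GL}). For the classical groups, M. Tadi\'c proposed in \cite{T} to study unitarizability one cuspidal line at a time. This paper concerns the main theorem that he proved in support of that proposal.

As usual, $\times$ and $\rtimes$ stand for parabolic induction for general linear and classical groups, and $\nu=|\det|_F$. Let $\rho$ be an irreducible selfcontragredient cuspidal representation of a general linear group, and put $X_\rho=\{\nu^x\rho;\ x\in\R\}$. Every irreducible representation $\pi$ of a classical group has an embedding
\begin{equation}
\label{component}
\pi\h\beta\rtimes X_\rho(\pi),
\end{equation}
where $\beta$ is irreducible with cuspidal support outside $X_\rho$, and $X_\rho(\pi)$ is an irreducible subquotient of some $\nu^{x_1}\rho\times\dots\times\nu^{x_m}\rho\rtimes\sigma$ with $\sigma$ irreducible and cuspidal. This property defines the Jantzen component $X_\rho(\pi)$ (\cite{J}). Tadi\'c asked whether the unitarizability of $\pi$ is equivalent to that of all its components.

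Suppose that $\nu^\alpha\rho\rtimes\sigma$ reduces, where $\alpha\in\frac12\Z$ and $\alpha>0$. For $n\geq0$, the unique irreducible subrepresentation of
\begin{equation}
\label{principal}
\nu^{\alpha+n}\rho\times\nu^{\alpha+n-1}\rho\times\dots\times\nu^{\alpha}\rho\rtimes\sigma
\end{equation}
is called a generalized Steinberg representation.\footnote{As in section 3 of \cite{T}, the condition $\alpha>0$ is part of the definition. For $\alpha=0$ the representation \eqref{principal} is decomposable.} We denote it by $\St^+_n$, and its Aubert--Schneider--Stuhler dual by $\St^-_n$. The irreducible representations with the infinitesimal character of $\St_n^+$ are the irreducible subquotients of \eqref{principal}. We shall give a new proof of the following result (Theorems 1.2 and 10.1 of \cite{T}).

\begin{theorem}[Tadi\'c]
\label{main}
Let $\pi$ be an irreducible unitarizable representation of a classical group such that $X_\rho(\pi)$ has the infinitesimal character of $\St^+_n$. Then $X_\rho(\pi)$ is $\St^+_n$ or $\St^-_n$. In particular, $X_\rho(\pi)$ is unitarizable when $\operatorname{char}(F)=0$.
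\end{theorem}

The last sentence follows from the preceding one and the known unitarizability of $\St_n^\pm$, which we quote from the same sources as \cite{T} does. The rest comes from a criterion in which generalized Steinberg representations do not appear.

\begin{proposition}
\label{key}
Let $a\in\alpha+\Z_{\geq0}$ and $\epsilon\in\{\pm1\}$. Let $\rho_1,\dots,\rho_k$ be irreducible cuspidal representations of general linear groups, none of which is isomorphic to
$$
\nu^{a+1}\rho,\qquad \nu^{-a-1}\rho\qquad\text{or}\qquad\nu^{\epsilon a}\rho.
$$
Then $\rho_1\times\dots\times\rho_k\times\nu^{a+1}\rho\rtimes\sigma$ has no irreducible unitarizable subrepresentation.
\end{proposition}

For the proof we put $\omega=\nu^{a+1}\rho\rtimes\sigma$ and take a unitarizable representation $\tau$ attached to the segment $[\nu^{-a}\rho,\nu^a\rho]$. If $\pi$ were a unitarizable subrepresentation, then $\tau\rtimes\pi$ would be semisimple. We move all the $\rho_i$ past $\tau$ and remove them with a Jacquet functor. What remains of the semisimplicity is that every composition factor of $\tau\rtimes\omega$ has $\tau\otimes\omega$ in its Jacquet module. But there are at least three composition factors, and only two copies of $\tau\otimes\omega$.

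We now describe the earlier work and what we take from it. For the usual Steinberg representation the theorem goes back to W. Casselman (\cite{C}). The case $\pi=X_\rho(\pi)$ is due to M. Hanzer and M. Tadi\'c (\cite{HT}) and to M. Hanzer and C. Jantzen (\cite{HJ}), whose method is to find a unitarizable $\tau$ for which $\tau\rtimes\pi$ is not semisimple. From \cite{T} we take the family of representations $\tau$ and the idea of comparing a length with a multiplicity in a Jacquet module.

In \cite{T} that comparison is made in $\tau\rtimes X_\rho(\pi)$. Five composition factors are found there, in three cases according to the Langlands parameter of $X_\rho(\pi)$, and the outcome is carried over to $\pi$ by the main theorem of \cite{J}. Since we compare in $\tau\rtimes\omega$, we have no cases, and no composition factor has to be identified. We do not use the Langlands parameters of the subquotients of \eqref{principal}, the composition series of \cite{HT}, or any discrete series of a classical group beyond $\sigma$ and $\St^+_n$. From \cite{J} we need only the definition \eqref{component}, because the other cuspidal lines just contribute some of the $\rho_i$.

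The removal of the $\rho_i$ (Lemma \ref{descent}) uses the standard mechanism behind $\rho$-derivatives (see for example \cite{LM}). Its closest relative that we know of is the ``key observation'' in section 3 of the paper \cite{AM} of H. Atobe and A. M\'inguez, where consequences of semisimplicity are also passed down to a smaller group. They prove, for symplectic and split odd orthogonal groups in characteristic zero, that the good parity part of an irreducible unitarizable representation is of Arthur type. For those groups this goes much further than Theorem \ref{main}, but it rests on Arthur's classification and on M\oe glin's construction of Arthur packets.

Section \ref{notation} lists the standard facts that we use. In section \ref{subquotients} we embed each irreducible subquotient of \eqref{principal} other than $\St_n^\pm$ into a representation of the kind considered in Proposition \ref{key}. That proposition is proved in sections \ref{keysection} and \ref{end}, and the theorem in section \ref{proof}. Section \ref{unitary} deals with unitary groups.

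\section{Notation and preliminaries}
\label{notation}

The setting is that of \cite{T}. The characteristic of $F$ is not two, and we fix a series of symplectic or orthogonal groups attached to a Witt tower, other than the split even orthogonal series. Representations are smooth and of finite length. Induction and Jacquet functors are normalized. Sums, differences and inequalities of representations are understood in the Grothendieck group, where $\times$ is commutative. The contragredient of $\beta$ is $\tilde\beta$, and $1$ is the trivial representation of $GL(0,F)$. We keep $\rho$, $\sigma$ and $\alpha$ as in the introduction.

For a segment $\Delta=[\nu^y\rho,\nu^x\rho]$, let $\delta(\Delta)$ and $\mathfrak s(\Delta)$ be the unique irreducible subrepresentations of $\nu^x\rho\times\nu^{x-1}\rho\times\dots\times\nu^y\rho$ and of $\nu^y\rho\times\nu^{y+1}\rho\times\dots\times\nu^x\rho$ respectively. The product of either of them with an irreducible cuspidal $\rho'$ reduces if and only if $\rho'$ is $\nu^{x+1}\rho$ or $\nu^{y-1}\rho$. The factors of an irreducible product can be interchanged (\cite{Z}). If $y=-x$, then $\delta(\Delta)$ and $\mathfrak s(\Delta)$ are unitarizable (\cite{T-GL}).

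For a representation $\beta$ of a general linear group, $m^*(\beta)$ is the sum of its semisimplified Jacquet modules for the standard parabolic subgroups with two blocks (empty blocks are allowed). The map $m^*$ is multiplicative. The analogous sum for a representation $\pi$ of a classical group is $\mu^*(\pi)$. The Geometric lemma takes the form (\cite{T-Str}, \cite{MT})
\begin{equation}
\label{structure}
\mu^*(\beta\rtimes\pi)=\sum(\beta_1\times\tilde\beta_3\times\phi)\otimes(\beta_2\rtimes\eta).
\end{equation}
Here $\phi\otimes\eta$ runs over the irreducible terms of $\mu^*(\pi)$, and $\beta_1\otimes\beta_2\otimes\beta_3$ over those of the Jacquet modules of $\beta$ with three (possibly empty) blocks, with multiplicities.

We shall need two special cases. Let $s_{GL}(\pi)$ be the sum of the terms of $\mu^*(\pi)$ of the form $*\otimes\sigma$. If $m^*(\beta)=\sum\beta'\otimes\beta''$, put $M^*_{GL}(\beta)=\sum\beta'\times\widetilde{\beta''}$. Then, multiplying in the first tensor factor,
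\begin{equation}
\label{sGL}
s_{GL}(\beta\rtimes\pi)=M^*_{GL}(\beta)\times s_{GL}(\pi).
\end{equation}
Next, let $\rho'$ be an irreducible cuspidal representation of some $GL(m,F)$, $m\geq1$. We say that $\beta$ (resp.\ $\pi$) \emph{begins with} $\rho'$ if $m^*(\beta)$ (resp.\ $\mu^*(\pi)$) has a term $\rho'\otimes*$, and that $\beta$ \emph{ends with} $\rho'$ if $m^*(\beta)$ has a term $*\otimes\rho'$. For non-zero $\beta$ and $\pi$, formula \eqref{structure} gives
\begin{equation}
\label{begins}
\beta\rtimes\pi\text{ begins with }\rho'\iff
\beta\text{ or }\pi\text{ begins with }\rho',\text{ or }\beta\text{ ends with }\widetilde{\rho'}.
\end{equation}

For real $x\neq\pm\alpha$, the representation $\nu^x\rho\rtimes\sigma$ is irreducible (\cite{Si}) and isomorphic to $\nu^{-x}\rho\rtimes\sigma$.

Finally we recall the basic properties of $\St_n^\pm$ (see \cite{T-reg}, and \cite{Au} for the duality). For $\epsilon=\pm1$, the representation $\St^\epsilon_n$ is the unique irreducible subrepresentation of
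\begin{equation}
\label{St-emb}
\nu^{\epsilon(\alpha+n)}\rho\times\dots\times\nu^{\epsilon(\alpha+1)}\rho\times\nu^{\epsilon\alpha}\rho\rtimes\sigma,
\end{equation}
and
\begin{equation}
\label{St-jac}
s_{GL}(\St^+_n)=\delta([\nu^\alpha\rho,\nu^{\alpha+n}\rho])\otimes\sigma,\qquad
s_{GL}(\St^-_n)=\mathfrak s([\nu^{-\alpha-n}\rho,\nu^{-\alpha}\rho])\otimes\sigma.
\end{equation}

\section{On embeddings of the irreducible subquotients}
\label{subquotients}

\begin{lemma}
\label{word}
Let $\gamma$ be an irreducible subquotient of \eqref{principal} other than $\St_n^+$ and $\St_n^-$. Then there is an embedding
$$
\gamma\h\nu^{x_n}\rho\times\dots\times\nu^{x_1}\rho\times\nu^{a+1}\rho\rtimes\sigma
$$
in which $a\in\alpha+\Z_{\geq0}$, the $x_i$ are real, and $|x_n|,\dots,|x_1|,a+1$ are distinct.
\end{lemma}

\begin{proof}
Call $(x_n,\dots,x_0)$ a word of $\gamma$ if $\gamma\h\nu^{x_n}\rho\times\dots\times\nu^{x_0}\rho\rtimes\sigma$ and the $|x_i|$ are $\alpha,\dots,\alpha+n$ in some order. Words exist, by the subrepresentation theorem and the uniqueness of the cuspidal support. It is enough to find one with $|x_0|>\alpha$, since then $\nu^{x_0}\rho\rtimes\sigma\cong\nu^{|x_0|}\rho\rtimes\sigma$.

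Suppose that every word ends in $\pm\alpha$. Take one, and write $x_0=\epsilon\alpha$. Two neighbouring entries can be interchanged unless they differ by $1$. So each $x_i$ with $i\geq1$ differs by $1$ from some $x_j$ with $j<i$, for otherwise we could move it to the end. If $x_j=\epsilon(\alpha+j)$ for all $j<i$, then $|x_i|\geq\alpha+i$, and this leaves only $x_i=\epsilon(\alpha+i)$. By induction $\gamma$ embeds into \eqref{St-emb}. Hence $\gamma\cong\St_n^\epsilon$, which was excluded.
\end{proof}

\section{Key proposition: the first stage}
\label{keysection}

We begin the proof of Proposition \ref{key} with a computation that does not involve the $\rho_i$. Fix $a$ and $\epsilon$ as in the proposition. To treat both signs at once, put
$$
[x]=\nu^{\epsilon x}\rho.
$$
For $x-y\in\Z_{\geq0}$ let $\seg xy$ be the unique irreducible subrepresentation of $[x]\times[x-1]\times\dots\times[y]$, and let $\seg{y-1}y=1$. Thus $\seg xy$ is of the form $\delta(\Delta)$ if $\epsilon=1$, and of the form $\mathfrak s(\Delta)$ if $\epsilon=-1$. In both cases, by \cite{Z}, its contragredient is $\seg{-y}{-x}$, it occurs exactly once in $\seg x{z+1}\times\seg zy$, and
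\begin{equation}
\label{segment}
\begin{aligned}
m^*(\seg xy)&=\sum_{z=y-1}^x\seg x{z+1}\otimes\seg zy,\\
M^*_{GL}(\seg xy)&=\sum_{z=y-1}^x\seg x{z+1}\times\seg{-y}{-z}.
\end{aligned}
\end{equation}
Since $2a\in\Z$, we can define
$$
\tau=\seg a{-a},\qquad \omega=[a+1]\rtimes\sigma\cong\nu^{a+1}\rho\rtimes\sigma.
$$
Both are irreducible, and $\tau$ is unitarizable. In the sum
\begin{equation}
\label{tau}
M^*_{GL}(\tau)=\sum_{z=-a-1}^a\seg a{z+1}\times\seg a{-z}
\end{equation}
the two extreme terms are $\tau$, and every other term has $[a]$ twice in its support. Therefore
\begin{equation}
\label{two}
\tau\text{ has multiplicity two in }M^*_{GL}(\tau).
\end{equation}

The next lemma is well known (for $\epsilon=1$ see Theorem 13.2 of \cite{T-irr}). For completeness we prove it, by the method of that paper.

\begin{lemma}
\label{reduces}
The representation $\tau\rtimes\sigma$ is reducible.
\end{lemma}

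\begin{proof}
Put $\kappa=\seg{\alpha-1}{-a}$ and $\St=\St^\epsilon_{a-\alpha}$. By \eqref{St-jac} we have $s_{GL}(\St)=\seg a\alpha\otimes\sigma$. Hence $\seg a\alpha\rtimes\sigma=\St+\Pi$ with $\Pi\geq0$, and
$$
\tau\rtimes\sigma\ \leq\ \kappa\times\seg a\alpha\rtimes\sigma\ =\ \kappa\rtimes\St+\kappa\rtimes\Pi.
$$
If $\tau\rtimes\sigma$ were irreducible, it would be a subquotient of one of the two summands. We exclude both possibilities using \eqref{sGL} and \eqref{segment}.

Every term of $M^*_{GL}(\kappa)$ except $\kappa$ has $[a]$ in its support, and so does $\seg a\alpha$. Thus $\tau\otimes\sigma$ occurs only once in $s_{GL}(\kappa\rtimes\St)=M^*_{GL}(\kappa)\times\seg a\alpha\otimes\sigma$. It occurs twice in $s_{GL}(\tau\rtimes\sigma)$.

Every term of $s_{GL}(\Pi)=\sum_{z=\alpha}^a\seg a{z+1}\times\seg{-\alpha}{-z}\otimes\sigma$ has $[-\alpha]$ in its support, so the same holds for $s_{GL}(\kappa\rtimes\Pi)$. The term $\seg a\alpha\times\seg a{1-\alpha}\otimes\sigma$ of $s_{GL}(\tau\rtimes\sigma)$, given by $z=\alpha-1$ in \eqref{tau}, does not.
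\end{proof}

\begin{lemma}
\label{three}
There is an irreducible subquotient $\xi$ of $\tau\rtimes\omega$ with $\tau\otimes\omega\not\leq\mu^*(\xi)$.
\end{lemma}

\begin{proof}
We have $\mu^*(\omega)=1\otimes\omega+[a+1]\otimes\sigma+[-a-1]\otimes\sigma$, and neither $[a+1]$ nor $[-a-1]$ is in the support of $\tau$. By \eqref{structure} and \eqref{two}, the multiplicity of $\tau\otimes\omega$ in $\mu^*(\tau\rtimes\omega)$ is therefore two. So it suffices to show that $\tau\rtimes\omega$ has length at least three.

By Lemma \ref{reduces}, $\tau\rtimes\sigma=T_1+T_2$ for non-zero representations $T_1$ and $T_2$. Then
$$
\tau\rtimes\omega=[a+1]\rtimes T_1+[a+1]\rtimes T_2.
$$
By \eqref{begins}, each summand has a composition factor which begins with $[a+1]$.

It remains to find a composition factor which does not. The product $\tau\times[a+1]$ reduces, so $\tau\times[a+1]=\seg{a+1}{-a}+\beta$ for a non-zero representation $\beta$. The only term of $m^*(\tau\times[a+1])$ of the form $[a+1]\otimes*$ is a single copy of $[a+1]\otimes\tau$, and it belongs to $m^*(\seg{a+1}{-a})$. Hence $\beta$ does not begin with $[a+1]$. Nor does it end with $[-a-1]$, which is not in its support. By \eqref{begins}, no composition factor of $\beta\rtimes\sigma\leq\tau\rtimes\omega$ begins with $[a+1]$.
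\end{proof}

\section{End of proof of Proposition \ref{key}}
\label{end}

In the following lemma $\tau$ and $\omega$ may be any irreducible representations of a general linear and a classical group.

\begin{lemma}
\label{descent}
Let $\rho_1,\dots,\rho_k$ be irreducible cuspidal representations of general linear groups such that, for every $i$,
\begin{enumerate}
\item[(a)] $\rho_i\times\tau$ is irreducible;
\item[(b)] $\tau\rtimes\omega$ does not begin with $\rho_i$.
\end{enumerate}
Suppose that $\tau\rtimes\pi$ is semisimple for some irreducible $\pi\h\rho_1\times\dots\times\rho_k\rtimes\omega$. Then $\tau\otimes\omega\leq\mu^*(\xi)$ for every irreducible subquotient $\xi$ of $\tau\rtimes\omega$.
\end{lemma}

\begin{proof}
Put $\lambda=\rho_1\times\dots\times\rho_k$ and $\underline\rho=\rho_1\otimes\dots\otimes\rho_k$. For a representation $\Pi$ of a classical group, let $D(\Pi)$ be the set of classes of irreducible representations $\eta$ of a classical group such that $\underline\rho\otimes\eta$ is a subquotient of the corresponding Jacquet module of $\Pi$. We first check that
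\begin{equation}
\label{single}
D(\lambda\rtimes\xi')\subseteq\{\xi'\}\quad\text{for every irreducible }\xi'\leq\tau\rtimes\omega.
\end{equation}
By transitivity of Jacquet modules, an element of $D(\lambda\rtimes\xi')$ comes from a term
$$
(\lambda_1\times\tilde\lambda_3\times\phi)\otimes(\lambda_2\rtimes\eta),\qquad \phi\otimes\eta\leq\mu^*(\xi'),
$$
of \eqref{structure} whose first factor has support $(\rho_1,\dots,\rho_k)$. If $\phi\neq1$, then $\phi$, and hence $\xi'$, begins with some $\rho_i$, contrary to (b). So $\phi\otimes\eta=1\otimes\xi'$. Comparing ranks gives $\lambda_2=1$, and \eqref{single} follows.

Now fix $\xi$. Frobenius reciprocity gives $\omega\in D(\pi)$. By \eqref{structure}, each term $\phi\otimes\omega$ of $\mu^*(\pi)$ contributes $\phi\otimes(\tau\rtimes\omega)$ to $\mu^*(\tau\rtimes\pi)$, so $\xi\in D(\tau\rtimes\pi)$. Choose an irreducible subquotient $\Xi$ of $\tau\rtimes\pi$ with $\xi\in D(\Xi)$. By semisimplicity and (a),
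\begin{equation}
\label{chain}
\Xi\ \h\ \tau\rtimes\pi\ \h\ \tau\times\lambda\rtimes\omega\ \cong\ \lambda\times\tau\rtimes\omega.
\end{equation}
In particular $\Xi\leq\lambda\rtimes\xi'$ for some irreducible $\xi'\leq\tau\rtimes\omega$. By \eqref{single} the set $D(\Xi)$ has at most one element, so $D(\Xi)=\{\xi\}$.

Frobenius reciprocity applied to \eqref{chain} shows that $\underline\rho\otimes\tau\otimes\omega$ is a quotient of a Jacquet module of $\Xi$. By transitivity, $\tau\otimes\omega\leq\mu^*(\eta)$ for some $\eta\in D(\Xi)$, and this $\eta$ is $\xi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Take $\tau$ and $\omega$ as in section \ref{keysection}. The assumption is that no $\rho_i$ is $[a+1]$, $[-a-1]$ or $[a]$. Only the first two of these have a reducible product with $\tau$, so (a) holds. Further, $\tau$ begins only with $[a]$ and ends only with $[-a]$, while $\omega$ begins only with $[a+1]$ and $[-a-1]$. So (b) holds by \eqref{begins}.

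If $\pi\h\rho_1\times\dots\times\rho_k\rtimes\omega$ were irreducible and unitarizable, then $\tau\rtimes\pi$ would be unitarizable of finite length, hence semisimple. Lemma \ref{descent} would then contradict Lemma \ref{three}.
\end{proof}

\section{Proof of the main result}
\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $X_\rho(\pi)$ is neither $\St_n^+$ nor $\St_n^-$. In \eqref{component}, embed $\beta$ into a product of irreducible cuspidal representations $\rho_1,\dots,\rho_l\notin X_\rho$, and apply Lemma \ref{word} to $X_\rho(\pi)$. We get
$$
\pi\h\rho_1\times\dots\times\rho_l\times\nu^{x_n}\rho\times\dots\times\nu^{x_1}\rho\times\nu^{a+1}\rho\rtimes\sigma,
$$
where $a\in\alpha+\Z_{\geq0}$ and no $x_i$ is $\pm(a+1)$. Since $a>0$ and the $|x_i|$ are distinct, there is a sign $\epsilon$ such that no $x_i$ is $\epsilon a$. By Proposition \ref{key}, $\pi$ is not unitarizable. This contradiction proves the first assertion.

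The representation $\St_n^+$ is square integrable (\cite{T-reg}), hence unitarizable. If $\operatorname{char}(F)=0$, then its dual $\St_n^-$ is unitarizable by \cite{H}, or by \cite{M1} and \cite{MR}. This gives the second assertion.
\end{proof}

\section{The case of unitary groups}
\label{unitary}

Theorem \ref{main} is also stated in \cite{T} for the unitary groups of a quadratic extension $F'/F$. There one takes the general linear groups over $F'$, and reads $\tilde\beta$ as the contragredient of $\beta$ twisted by the non-trivial element of the Galois group. With this reading the facts of section \ref{notation} remain true (see \cite{MT}), and the proof above applies word for word. As in \cite{T}, the unitarizability of $\St_n^-$ in characteristic zero is then taken from \cite{M1}, \cite{M2} and \cite{MR}.

\end{document}
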